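# Cayley–Hamilton Theorem for Quantum Matrix Algebras of Arbitrary Type

Claude

*Autonomous unpublished manuscript*

**Abstract.** We prove the Cayley–Hamilton theorem for all quantum matrix algebras. For any compatible pair of strict skew invertible R-matrices on an $N$-dimensional space, the matrix of generators satisfies a polynomial identity over the characteristic subalgebra, with non-nilpotent leading and constant coefficients. No Hecke, Birman–Murakami–Wenzl, semisimplicity or genericity condition is imposed. In every irreducible representation of the reflection equation algebra, the quantum matrix is annihilated by a numerical polynomial of degree at most $N^2$; the classical bound $N$ can fail. We also derive universal relations between the power sums. The main tool is a growth theorem for commutative algebras in braided tensor categories.

## 1. Introduction

The generators of many quantum algebras form a square matrix, and such a matrix often obeys a version of the Cayley–Hamilton theorem. This was observed for the RTT-algebras and the reflection equation (RE-) algebras of the standard R-matrices of type $GL$ [EOW, NT]. Both families belong to the class of quantum matrix (QM-) algebras $\mathcal M(R,F)$, introduced by Hlavatý [Hl] and by Isaev, Ogievetsky and Pyatov [IOP1]. A characteristic identity needs two ingredients: the powers $M^{\overline n}$ of the quantum matrix, and a commutative *characteristic subalgebra* $\mathcal C(R,F)$ of coefficients. Both are defined for every QM-algebra [IOP1, OP1].

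The identity itself has been established one family at a time. It is known for the Hecke R-matrices of types $GL(m)$ [GPS1, IOP1] and $GL(m|n)$ [GPS2]. Ogievetsky and Pyatov proved it for the Birman–Murakami–Wenzl R-matrices of orthogonal and symplectic types [OP1]; see [OP2–OP5] for the later development. These proofs use explicit idempotents in known quotients of the braid group algebras. There are also characteristic identities attached to finite dimensional representations of semisimple Lie algebras and their quantizations [BG, K, GZB], which rest on highest weight theory. For a general R-matrix neither tool is available.

In this paper we show that the Yang–Baxter equation and strict skew invertibility suffice. In **every** QM-algebra there is an identity
$$M^{\overline s}\epsilon_s+\dots+M\epsilon_1+I\epsilon_0=0,\qquad \epsilon_i\in\mathcal C(R,F),$$
in which $\epsilon_0\epsilon_s$ is not nilpotent (Theorem 5.4). The R-matrix may have any number of eigenvalues, roots of unity are allowed, and its braid group representations need not be semisimple. We also prove that in any irreducible representation of the RE-algebra, of finite or infinite dimension, the quantum matrix of size $N$ has a minimal polynomial of degree at most $N^2$ (Theorem 5.1).

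In Section 2 we recall the definitions and reduce the problem to the RE-algebra.

Section 3 provides the substitute for the idempotents. A QM-algebra can have exponential growth, so counting ordinary dimensions does not produce relations. We use instead the smallest dimension function of the braided category generated by $R$. With respect to it, the RE-algebra has subexponential growth (Theorem 3.2 and Corollary 3.4). The dimension function is a non-semisimple relative of the amenable dimension functions of [Vo, HI, NY], and is tied to the growth rate of tensor powers studied in [D, CEO]. In Lemma 3.3 we use the linear dependence of $n!$ permutation braids. This device goes back to Deligne [D] in the symmetric case, and was applied to rigidity in braided categories by Etingof and Penneys [EP]. Related flatness questions are treated in [CS].

In Section 4 we turn the growth estimate into a rank function on modules, as is done for amenable algebras [El]. The categorical description of the RE-algebra and its modules is that of [Ma, BBJ]. We then study eigenvalues by a determinant argument, modelled on the proof of the theorem of Anderson–Moore and Vafa [AM, Va, Et].

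The main theorems are proved in Section 5. The delicate point is that the coefficients lie in the characteristic subalgebra. We show that a transcendental eigenvalue would make the braid group representations exponentially smaller than they are. In Section 6 we obtain relations between the power sums.

We end with two comments on the scope of the result. First, Theorem 5.4 is an existence theorem. It gives no formulas for the $\epsilon_i$, and we prove the bound $N^2$ in irreducible representations and for the power sums, but not for $s$. Second, the quasideterminant identity of [G+] holds for any matrix with noncommuting entries, but its coefficients are diagonal matrices of rational functions. The coefficients obtained here are commuting scalars, polynomial in the generators.

## 2. Quantum matrix algebra

In this preparatory section we fix the notation, following [OP1], and show that our problem does not depend on the second R-matrix.

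### 2.1. Definition and notation

Let $V=\mathbb C^N$. An *R-matrix* is an invertible operator $R$ on $V\otimes V$ with $R_1R_2R_1=R_2R_1R_2$, where $R_i$ acts in the spaces $i,i+1$. It defines representations $\rho:\sigma_i\mapsto R_i$ of the braid groups $\mathcal B_n$. It is *skew invertible* if there is an operator $\Psi$ with
$$\mathrm{Tr}_{(2)}R_{12}\Psi_{23}=\mathrm{Tr}_{(2)}\Psi_{12}R_{23}=P_{13},$$
where $P$ is the flip. It is *strict* skew invertible if, in addition, $D=\mathrm{Tr}_{(2)}\Psi_{12}$ is invertible. The R-trace is $\mathrm{Tr}_RX=\mathrm{Tr}(DX)$. The operator $D\otimes D$ commutes with $R$, and $D$ is the only matrix for which
$$\mathrm{Tr}_{R(2)}R_1=I.\tag{2.1}$$

Throughout, $R$ and $F$ are strict skew invertible R-matrices which are *compatible*: $R_1F_2F_1=F_2F_1R_2$ and $R_2F_1F_2=F_1F_2R_1$. The graded algebra $\mathcal M(R,F)$ is generated by the entries of an $N\times N$ matrix $M$, subject to
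$$R_1M_{\overline1}M_{\overline2}=M_{\overline1}M_{\overline2}R_1,\qquad\text{where } M_{\overline1}=M_1,\quad M_{\overline{i+1}}=F_iM_{\overline i}F_i^{-1}.$$
Put $M^{[n]}=M_{\overline1}\cdots M_{\overline n}$. For $\alpha\in\mathbb C\mathcal B_n$ define
$$ch(\alpha)=\mathrm{Tr}_{R(1,\dots,n)}\big(M^{[n]}\rho(\alpha)\big),\qquad M^\alpha=\mathrm{Tr}_{R(2,\dots,n)}\big(M^{[n]}\rho(\alpha)\big).$$
If $\alpha\otimes\alpha'$ denotes the juxtaposition of braids, then by [IOP1] and [OP1, §§4.2, 4.4]
$$ch(\alpha)\,ch(\alpha')=ch(\alpha\otimes\alpha'),\qquad M^\alpha\, ch(\alpha')=M^{\alpha\otimes\alpha'}.\tag{2.2}$$
The unit and the elements $ch(\alpha)$ span the commutative subalgebra $\mathcal C(R,F)$.

The powers of $M$ are $M^{\overline0}=I$ and $M^{\overline n}=M^{\sigma_1\cdots\sigma_{n-1}}$. By [OP1, §4.4] they satisfy
$$M^{\overline{n+1}}=M\cdot\phi(M^{\overline n}),\qquad\phi(X)_1=\mathrm{Tr}_{R(2)}(F_1X_1F_1^{-1}R_1).\tag{2.3}$$

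### 2.2. Independence of $F$

The next statement is a form of the known twist equivalence of QM-algebras with the same $R$ (cf. [IOP2]).

**Proposition 2.1.** *The entries of $M^{[n]}$ span the degree $n$ component of $\mathcal M(R,F)$. The linear relations between them are spanned by the entries of the commutators $[R_i,M^{[n]}]$, $1\le i<n$.*

**Proof.** Given an operator $T:X\otimes Y\to Y\otimes X$, rearrange its matrix so that the two indices of the first tensor slot number the rows, and those of the second slot number the columns. Call $T$ skew invertible if this matrix is invertible. For $X=Y=V$ this agrees with the definition above. If $T$ is skew invertible and $A,B$ are matrices over an algebra acting in the first slot, then the entries of $ATB$ have the same span as the products of an entry of $A$ and an entry of $B$.

Let $F_{a|b}:V^{\otimes a}\otimes V^{\otimes b}\to V^{\otimes b}\otimes V^{\otimes a}$ be the crossing of two cables, built from $ab$ copies of $F$. Its rearranged matrix is a product of rearranged matrices of $F$, so it is skew invertible.

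We work in the free algebra on the entries of $M$. By the braid and compatibility relations, $F_i$ and $R_i$ commute with $M_{\overline j}$ for $j\ne i,i+1$, and
$$M_{\overline n}=F_{1|n-1}M_1F_{1|n-1}^{-1},\qquad[R_i,M_{\overline i}M_{\overline{i+1}}]=F_{2|i-1}\,[R_1,M_{\overline1}M_{\overline2}]\,F_{2|i-1}^{-1}.$$
The first formula shows, by induction, that the $N^{2n}$ entries of $M^{[n]}$ span the degree $n$ component of the free algebra. They therefore form a basis of it. The two formulas together show that the entries of $[R_i,M^{[n]}]$ span the products of a monomial of degree $i-1$, a defining relation and a monomial of degree $n-i-1$. ∎

**Corollary 2.2.**

a) *There is a graded linear isomorphism $\mathcal M(R,R)\to\mathcal M(R,F)$ preserving every $ch(\alpha)$ and, entry by entry, every $M^\alpha$. It restricts to an algebra isomorphism $\mathcal C(R,R)\to\mathcal C(R,F)$.*

b) *The formula $\tau(ch(\alpha))=\mathrm{Tr}\,\rho(\alpha)$, with the ordinary trace, defines an algebra homomorphism $\tau:\mathcal C(R,F)\to\mathbb C$.*

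**Proof.** For a), send $M^{[n]}$ to $M^{[n]}$. For b), send $M^{[n]}$ to $(D^{-1})^{\otimes n}$, which commutes with all $R_i$. Multiplicativity follows in both cases from (2.2). ∎

### 2.3. Reflection equation algebra

Write $\mathcal A=\mathcal M(R,R)$ and $\mathcal Z=\mathcal C(R,R)$, and denote the matrix of generators by $L$. The relations read
$$R_1L_1R_1L_1=L_1R_1L_1R_1.\tag{2.4}$$
Here $\phi$ is the identity map, so $L^{\overline n}=L^n$.

We use the Jucys–Murphy matrices $J_1=L_1$, $J_{i+1}=R_iJ_iR_i$, and put $J^{(n)}=J_1\cdots J_n$. The following are standard consequences of (2.4). The $J_i$ commute with each other, and $R_i$ commutes with $J_iJ_{i+1}$ and with $J_j$ for $j\ne i,i+1$. Thus $J^{(n)}$ commutes with $\rho(\mathcal B_n)$. Since $J_i=L_{\overline i}\,R_{i-1}\cdots R_1R_1\cdots R_{i-1}$, we have
$$J^{(n)}=L^{[n]}\rho(\Delta_n^2),\tag{2.5}$$
where $\Delta_n^2$ is the full twist.

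**Lemma 2.3.** *If $w$ is a word in $L_1,R_1^{\pm1},\dots,R_{n-1}^{\pm1}$, then $\mathrm{Tr}_{R(1,\dots,n)}(J^{(n)}w)=ch(\alpha)$ for some braid $\alpha$.*

**Proof.** By (2.5), it suffices to write $J^{(n)}w=\mathrm{Tr}_{R(n+1,\dots,m)}(J^{(m)}\rho(\alpha))$ with $m\ge n$ and $\alpha\in\mathcal B_m$. This form is preserved by right multiplication by $R_i^{\pm1}$, $i<n$.

To multiply by $L_1$, put $g=(R_1\cdots R_m)^{-1}(R_m\cdots R_2)^{-1}$. Then
$$J_{m+1}g=R_m\cdots R_2R_1R_2^{-1}\cdots R_m^{-1}L_1=R_1^{-1}\cdots R_{m-1}^{-1}R_mR_{m-1}\cdots R_1L_1 .$$
By (2.1), $\mathrm{Tr}_{R(m+1)}(J_{m+1}g)=L_1$. Since $\rho(\alpha)$ commutes with $J_{m+1}$, we get $J^{(m)}\rho(\alpha)L_1=\mathrm{Tr}_{R(m+1)}(J^{(m+1)}\rho(\alpha)g)$. ∎

## 3. Growth in braided tensor categories

In this section we prove the growth estimates on which the rest of the paper depends.

Tensor categories are understood as in [EGNO], over $\mathbb C$. In particular they are abelian and rigid, and each object $X$ has a finite length $\ell(X)$. The braiding is denoted by $c$. In a braided category left and right duals are naturally isomorphic, and we write $X^*$ for both. A *mate* of a morphism is obtained by moving tensor factors between its source and target by duality.

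We use the following known result [S, T]: *for a strict skew invertible R-matrix there are a coquasitriangular Hopf algebra $H$ and a right $H$-comodule structure on $V$ such that $c_{V,V}=R$.*

Put $G=\mathbf1\oplus V\oplus V^*$, so that $G^*\cong G$. We replace $H$ by the Hopf subalgebra generated by the matrix coefficients of $G$, and let $\mathcal T$ be the category of finite dimensional $H$-comodules. Every simple object of $\mathcal T$ is then a composition factor of some $G^{\otimes n}$.

### 3.1. Minimal dimension function

By a *dimension function* we mean a real function $d$ on objects which is additive on short exact sequences, multiplicative on tensor products, and satisfies $d(X)=d(X^*)\ge1$ for $X\ne0$. For such a function,
$$\dim\mathrm{End}(X)\le\ell(X)^2\le d(X)^2.\tag{3.1}$$

**Proposition 3.1.** *The category $\mathcal T$ has a dimension function with $d(G)=\lim_m\ell(G^{\otimes m})^{1/m}$.*

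**Proof.** Length is supermultiplicative and bounded by the ordinary dimension. So the limit exists; call it $\beta$.

Let $\Omega_b$ be the set of nonnegative additive functions $\lambda$ with $\lambda(\mathbf1)=1$ and $\lambda(G\otimes X)\le b\lambda(X)$ for all $X$. If a simple object $Y$ occurs in $G^{\otimes n}$, then $\mathbf1$ occurs in $G^{\otimes n}\otimes Y$, and therefore $b^{-n}\le\lambda(Y)\le b^n$. Thus $\Omega_b$ is convex and compact in the topology of pointwise convergence. For $b>\beta$ it contains a multiple of the function $X\mapsto\sum_mb^{-m}\ell(G^{\otimes m}\otimes X)$. Hence $\Omega_\beta=\bigcap_{b>\beta}\Omega_b$ is nonempty.

The Grothendieck ring is commutative, so the continuous maps $T_Y\lambda=\lambda(Y\otimes-)/\lambda(Y)$ preserve $\Omega_\beta$. List the simple objects $Y_1,Y_2,\dots$. By the Schauder–Tychonoff theorem, $T_{Y_1}$ has a fixed point $\lambda_1$. The functions $\lambda\in\Omega_\beta$ with $\lambda(Y_1\otimes-)=\lambda_1(Y_1)\lambda$ again form a nonempty compact convex set stable under all $T_Y$. Repeat the step in this set with $Y_2$, and so on. Any function $d$ in the intersection of these sets is multiplicative and has $d(G)\le\beta$.

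For simple $Y$ put $\tilde d(Y)=\sqrt{d(Y)d(Y^*)}$, and extend $\tilde d$ additively. Since $\mathbf 1$ occurs in $Y\otimes Y^*$, we have $\tilde d\ge\ell$. By the Cauchy–Schwarz inequality, $\tilde d$ is submultiplicative. So $\ell(G^{\otimes nm})\le\tilde d(G^{\otimes n})^m$, and
$$\beta^n\le\tilde d(G^{\otimes n})\le\tfrac12\big(d(G^{\otimes n})+d(G^{*\otimes n})\big)=d(G)^n\le\beta^n.$$
All these inequalities are equalities. Hence $d(G)=\beta$, and $d(Y)=d(Y^*)\ge1$ for every simple $Y$. ∎

We fix this function and put $\delta=d(V)$.

### 3.2. Commutative algebras

An algebra in a braided category is *commutative* if its product is unchanged by composition with $c$.

**Theorem 3.2.** *Let $\mathcal D$ be a braided tensor category with a dimension function $d$, and let $X$ be an object with $\lim_m\ell(X^{\otimes m})^{1/m}=d(X)$. Let $\mathcal S=\bigoplus_{n\ge0}\mathcal S_n$ be a graded commutative algebra with $\mathcal S_0=\mathbf1$, generated by a quotient $\mathcal S_1$ of $X$. Then $d(\mathcal S_n)\le e^{o(n)}$.*

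We first describe the category $\mathcal D_{\mathcal S}$ of free right $\mathcal S$-modules. Its objects are those of $\mathcal D$. A morphism $f:T'\to T$ is a morphism $T'\to T\otimes\mathcal S$, or equivalently a module map $T'\otimes\mathcal S\to T\otimes\mathcal S$.

For any right module $U$, such an $f$ gives a module map
$$f_U:\ T'\otimes U\longrightarrow T\otimes\mathcal S\otimes U\xrightarrow{1\otimes c}T\otimes U\otimes\mathcal S\longrightarrow T\otimes U,$$
natural in $U$. Put $f\otimes1_Y=f_{Y\otimes\mathcal S}$, and define $1_Y\otimes f$ in the obvious way. Because $\mathcal S$ is commutative, this makes $\mathcal D_{\mathcal S}$ a monoidal category. It is rigid, since all its objects come from $\mathcal D$. The braiding of $\mathcal D$ remains natural in its *first* argument:
$$c_{T,Y}(f\otimes1_Y)=(1_Y\otimes f)\,c_{T',Y}.\tag{3.2}$$
Naturality in the second argument may fail, and we do not use it.

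**Lemma 3.3.** *Let $f:T'\to T$ be a morphism of $\mathcal D_{\mathcal S}$, and let $\iota:Y\hookrightarrow T$ be a nonzero subobject in $\mathcal D$. Then at least one of the following holds in $\mathcal D_{\mathcal S}$:*

a) *$f\xi=\iota\eta$ for some morphisms $\xi$ and $\eta\ne0$;*

b) *$\omega f=0$ and $\omega\iota\ne0$ for some morphism $\omega$.*

**Proof.** It suffices to treat $Y=\mathbf1$. Indeed, apply that case to $f\otimes1_{Y^*}$ and $\mathbf1\hookrightarrow Y\otimes Y^*\hookrightarrow T\otimes Y^*$. Passing to mates gives the same alternative for $f$ and $\iota$; in case a) the new $\eta$ is $\eta\otimes1_Y\neq0$.

So let $Y=\mathbf1$. Let $s_i=1\otimes c_{T,T^{\otimes(n-i)}}$ be the braid that moves the $i$-th factor of $T^{\otimes n}$ to the last place. Define lists $\Sigma_n$ of $n!$ endomorphisms of $T^{\otimes n}$ by
$$\Sigma_0=(1),\qquad\Sigma_n=\big((w\otimes1)s_i\ :\ w\in\Sigma_{n-1},\ 1\le i\le n\big).$$
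By (3.1), $\Sigma_n$ is linearly dependent for large $n$. Choose the least $n$ for which the list $(wf^{\otimes n})_{w\in\Sigma_n}$ is linearly dependent; then $n\ge1$. Write a nontrivial dependence as
$$xf^{\otimes n}=0,\qquad x=\sum_i(x_i\otimes1)s_i,$$
where the $x_i$ are linear combinations of $\Sigma_{n-1}$. One of these combinations, say $x_j$, is nontrivial. By minimality, $\eta=x_jf^{\otimes(n-1)}\ne0$.

The morphism $\omega=x\,(f^{\otimes(j-1)}\otimes1_T\otimes f^{\otimes(n-j)})$ satisfies $\omega(1\otimes f\otimes1)=0$. If $\omega(1\otimes\iota\otimes1)\ne0$, its mate with source $T$ gives b).

Otherwise $x\,(f^{\otimes(j-1)}\otimes\iota\otimes f^{\otimes(n-j)})=0$. In the $i$-th summand, use (3.2) to slide the morphism in the $i$-th place through $s_i$. The summand with $i=j$ becomes $\eta\otimes\iota$, and every other summand factors through $1\otimes f$. Thus $\eta\otimes\iota=(1\otimes f)\xi$ for some $\xi$. Passing to mates with target $T$ gives a). ∎

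**Proof of Theorem 3.2.** Put $\beta=d(X)$. The sequence $d(\mathcal S_n)$ is submultiplicative, so $\gamma=\lim d(\mathcal S_n)^{1/n}$ exists and $d(\mathcal S_n)\ge\gamma^n$ for all $n$. Suppose that $\gamma>1$.

*Step 1: a rank function.* Consider the graded ideals $\mathcal I$ such that $d((\mathcal S/\mathcal I)_n)\ge\gamma^n$ for all $n$. Each $\mathcal S_n$ has finite length, so Zorn's lemma gives a maximal such ideal. After dividing by it, every proper graded quotient of $\mathcal S$ has growth rate less than $\gamma$.

For a graded subquotient $U$ of a free module $T\otimes\mathcal S$, with $T$ in degree zero, put
$$\mathrm{rk}\,U=\lim_{t\nearrow1/\gamma}\frac{\sum_nd(U_n)t^n}{\sum_nd(\mathcal S_n)t^n},$$
where the limit is taken along a fixed ultrafilter. The denominator tends to infinity. The rank is additive, and $\mathrm{rk}(T\otimes U)=d(T)\,\mathrm{rk}\,U$. Raising all degrees by one divides the rank by $\gamma$.

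Modules concentrated in finitely many degrees have rank zero, and so do the proper graded quotients of $\mathcal S$. Right ideals of $\mathcal S$ are two-sided, so every nonzero graded right ideal has rank one. If $0\ne U\subset Y\otimes\mathcal S$, then $Y^*\otimes U$ maps onto such an ideal. Hence
$$\mathrm{rk}\,U\ge1/d(Y).\tag{3.3}$$

*Step 2: a morphism with small kernel whose dual has small image.* The projection $X\to\mathcal S_1$ is a morphism $\pi:X\to\mathbf1$ of $\mathcal D_{\mathcal S}$. It has degree one, and so does its dual $\pi^*:\mathbf1\to X^*$. Let
$$\psi:X^{\otimes m}\to\bigoplus X^{\otimes(m-k)}$$
have one component for each $k$-element subset of $\{1,\dots,m\}$, which applies $\pi$ in those places. Put
$$K_{m,k}=\ker\psi\subset X^{\otimes m}\otimes\mathcal S,\qquad I_{m,k}=\mathrm{im}\,\psi^*\subset X^{*\otimes m}\otimes\mathcal S.$$
Let $\mathrm{Bin}(m,p)$ denote a binomial random variable. We claim that
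$$\mathrm{rk}\,I_{m,k}\le\beta^m\Pr\big[\mathrm{Bin}(m,\tfrac1{\beta\gamma})\ge k\big],\qquad\mathrm{rk}\,U\le\beta^m\Pr\big[\mathrm{Bin}(m,\tfrac\gamma\beta)<k\big]\tag{3.4}$$
for every finitely generated graded submodule $U\subset K_{m,k}$. Both estimates are clear if $k=0$ or $k>m$. We proceed by induction on $m$.

We have $I_{m,k}=X^*\otimes I_{m-1,k}+\pi^*(I_{m-1,k-1})$ and $I_{m-1,k}\subset I_{m-1,k-1}$. By naturality, $\pi^*(I_{m-1,k})\subset X^*\otimes I_{m-1,k}$. Therefore
$$\mathrm{rk}\,I_{m,k}\le(\beta-\gamma^{-1})\,\mathrm{rk}\,I_{m-1,k}+\gamma^{-1}\,\mathrm{rk}\,I_{m-1,k-1},$$
which gives the first estimate.

If $U'$ is finitely generated, the cokernel of $\pi_{U'}:X\otimes U'\to U'$ lies in finitely many degrees. So its kernel has rank $(\beta-\gamma)\,\mathrm{rk}\,U'$; in particular $\gamma\le\beta$. Now $K_{m,k}\subset X\otimes K_{m-1,k}$, so $U\subset X\otimes U'$ for a finitely generated graded $U'\subset K_{m-1,k}$. The module $U''=\pi_{U'}(U)$ is finitely generated and lies in $K_{m-1,k-1}$. Therefore
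$$\mathrm{rk}\,U\le(\beta-\gamma)\,\mathrm{rk}\,U'+\gamma\,\mathrm{rk}\,U'',$$
which gives the second estimate.

Choose $\theta$ with $1/(\beta\gamma)<\theta<\gamma/\beta$, and take $k=\lceil\theta m\rceil$. By Hoeffding's inequality, both bounds in (3.4) are at most $\beta^me^{-am}$, with $a>0$ independent of $m$.

*Step 3: counting composition factors.* Take a composition series $0=X_0\subset\dots\subset X_l=X^{\otimes m}$, and put $Y_j=X_j/X_{j-1}$. Apply Lemma 3.3 to the morphism $f_j=(\psi|_{X_j})^*$ and the subobject $Y_j^*\subset X_j^*$.

In case a), the surjection $\mathrm{im}\,f_j\to\mathrm{im}\,f_{j-1}$ has a nonzero kernel, contained in $Y_j^*\otimes\mathcal S$. By (3.3), the sum of $1/d(Y_j)$ over these $j$ is at most $\mathrm{rk}\,I_{m,k}$.

In case b), the dual of $\omega$ shows that $K_{m,k}\cap(X_j\otimes\mathcal S)$ has nonzero image in $Y_j\otimes\mathcal S$. Choose a finitely generated graded $U\subset K_{m,k}$ that has this property for all these $j$. By (3.3), the sum of $1/d(Y_j)$ over them is at most $\mathrm{rk}\,U$.

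The Cauchy–Schwarz inequality now gives
$$\ell(X^{\otimes m})^2\le\sum_jd(Y_j)\cdot\sum_j\frac1{d(Y_j)}\le2\beta^{2m}e^{-am}.$$
This contradicts the hypothesis on $X$. ∎

### 3.3. Braid group representations

Let $\mathcal D=\mathcal T\boxtimes\mathcal T^{\rm rev}$. This is the category of finite dimensional $H\otimes H$-comodules, with the inverse braiding in the second factor. It has the dimension function $d(Y\boxtimes Y')=d(Y)d(Y')$.

Denote by $Q_n$ the largest quotient of $V^{\otimes n}\boxtimes(V^{\otimes n})^*$ that kills the images of all $R_i\boxtimes1-1\boxtimes R_i^*$.

**Corollary 3.4.** *One has $d(Q_n)\le e^{o(n)}$.*

**Proof.** Let $\mathcal S_n$ be the object of $\mathcal B_n$-coinvariants of $(V\boxtimes V^*)^{\otimes n}$. Then $\bigoplus\mathcal S_n$ is a commutative algebra. By Proposition 3.1, Theorem 3.2 applies to it with $X=G\boxtimes G$.

Write $c_i$ for the braiding of the factors $i,i+1$ of $V^{*\otimes n}$. Then $\mathcal S_n$ is defined by the operators $R_i\boxtimes1-1\boxtimes c_i$, whereas $R_i^*=c_{n-i}$. The half twist of $V^{*\otimes n}$ conjugates $c_i$ to $c_{n-i}$, so $Q_n\cong\mathcal S_n$. ∎

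Let $r_n$ be the rank of the bilinear form $\mathrm{Tr}\,\rho(\alpha\alpha')$ on $\mathbb C\mathcal B_n$. It equals the sum of the squared dimensions of the distinct irreducible constituents of $\rho$.

**Proposition 3.5.** *One has $\limsup_nr_n^{1/2n}=\limsup_n(\dim\rho(\mathbb C\mathcal B_n))^{1/2n}=\delta$. In particular, $\delta$ depends only on $R$, and $\delta\le N$.*

**Proof.** By (3.1), $r_n\le\dim\rho(\mathbb C\mathcal B_n)\le\delta^{2n}$. We prove the lower bound.

Regard $H$ as an $H\otimes H$-comodule through its two regular coactions. The space of matrix coefficients of $V^{\otimes m}$ is a quotient of $Q_m$. It contains the simple object $Y\boxtimes Y^*$ for each composition factor $Y$ of $V^{\otimes m}$. Thus $\sum d(Y)^2\le d(Q_m)$, the sum being over the distinct factors. If $u_Y$ is the multiplicity of $Y$, then $\sum u_Yd(Y)=\delta^m$. So some factor $Y$, of multiplicity $u$, satisfies
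$$u/d(Y)\ge\delta^m/d(Q_m).\tag{3.5}$$

Embed $\mathcal B_k$ in $\mathcal B_{mk}$ by cabling. It preserves the filtration of $(V^{\otimes m})^{\otimes k}$ induced by a composition series of $V^{\otimes m}$. The associated graded representation contains $Y^{\otimes k}\otimes(\mathbb C^u)^{\otimes k}$, where $\mathcal B_k$ acts by the braiding in the first factor and by permutations in the second.

Choose an irreducible subrepresentation $\Pi\subset Y^{\otimes k}$. By Burnside's theorem and (3.1), $\dim\Pi\le d(Y)^k$. By Schur–Weyl duality, $(\mathbb C^u)^{\otimes k}$ has an irreducible summand $\Pi'$ of dimension at least $u^k/(k+1)^C$, where $C$ depends only on $u$. If $\Pi''\subset\Pi\otimes\Pi'$ is irreducible, then $\Pi^*\otimes\Pi''$ maps onto $\Pi'$. Hence
$$r_{mk}^{1/2}\ge\dim\Pi''\ge(u/d(Y))^k/(k+1)^C.$$
Let $k\to\infty$ and then $m\to\infty$, using (3.5) and Corollary 3.4. ∎

## 4. Modules over the reflection equation algebra

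In this section we construct a rank function on $\mathcal A$-modules and use it to control the eigenvalues of $L$.

### 4.1. Equivariant modules

A left $\mathcal A$-module is a vector space $U$ with an operator $L_U$ on $U\otimes V$ satisfying (2.4). For $Y\in\mathcal T$ put
$$L_{U\otimes Y}=(1\otimes c_{V,Y})(L_U\otimes1_Y)(1\otimes c_{Y,V}).\tag{4.1}$$
By the braid relations, $L_{U\otimes Y}RL_{U\otimes Y}=c_{V\otimes V,Y}(L_URL_U\otimes1)c_{Y,V\otimes V}$. This operator commutes with $R$, so $U\otimes Y$ is a module.

The construction is functorial in $U$ and $Y$, and $(U\otimes Y)\otimes Y'=U\otimes(Y\otimes Y')$. Hence the exact functor $-\otimes Y$ has $-\otimes Y^*$ as both a left and a right adjoint. Note that $L_{U\otimes V^{\otimes n}}=J_{n+1}$. So $J_1,\dots,J_n$ and $R_1,\dots,R_{n-1}$ are endomorphisms of the module $U\otimes V^{\otimes n}$.

A module is *equivariant* if it is also an $H$-comodule, possibly of infinite dimension, and $L_U$ is a comodule map. For equivariant modules, morphisms and submodules are required to respect the coaction, and *simple* has the corresponding meaning. We reserve the word *irreducible* for modules without a coaction. Everything said above holds for equivariant modules too.

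**Lemma 4.1.**

a) *The regular module $\mathcal A$ has an equivariant structure.*

b) *The R-trace over $V$ sends endomorphisms of the module $U\otimes V$ to endomorphisms of $U$, and it preserves equivariance. In particular, $\mathcal Z$ is central in $\mathcal A$ and acts on equivariant modules by endomorphisms.*

**Proof.** a) On the comodule $\bigoplus_n(V\otimes V^*)^{\otimes n}$ define $L$ by the coevaluation $V\to(V\otimes V^*)\otimes V$. This is the regular module of the free algebra. The ideal of relations is the submodule generated by the image of a mate of the comodule map $[R_1,L_1R_1L_1]$. It is therefore a subcomodule.

b) Form the partial trace using the morphisms $\mathrm{coev}:\mathbf1\to V\otimes V^*$ and $\mathrm{ev}\circ c_{V,V^*}$ of $\mathcal T$. It has the stated properties, and it is of the form $\mathrm{Tr}(D'\,\cdot)$ for some matrix $D'$. Its value on $R$ is
$$(1\otimes\mathrm{ev})\,c_{V,V\otimes V^*}(1\otimes\mathrm{coev})=(1\otimes\mathrm{ev})(\mathrm{coev}\otimes1)=I.$$
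So $D'=D$ by (2.1). The last assertion follows from (2.5). ∎

### 4.2. Rank

Let $U$ be a finitely generated equivariant module. Choose a finite dimensional generating subcomodule $U^0$, and put
$$U^{\le n}=\mathcal A_{\le n}U^0,\qquad h_U(t)=\sum_nd(U^{\le n})t^n.$$

**Lemma 4.2.** *The series $h_U(t)$ converges for $0<t<1$. The module $U\otimes Y$ is generated by $U^0\otimes Y$, and $(U\otimes Y)^{\le n}=U^{\le n}\otimes Y$.*

**Proof.** By Proposition 2.1 and (2.5), the entries of $J^{(n)}$ span $\mathcal A_n$. Thus $\mathcal A_nU^0$ is the image of the mate $U^0\otimes V^{\otimes n}\otimes(V^{\otimes n})^*\to U$ of $J^{(n)}$. Since $J^{(n)}$ commutes with the $R_i$, this map factors through $U^0\otimes Q_n$. Here $Q_n$ is viewed in $\mathcal T$ by means of the exact functor $Y\boxtimes Y'\mapsto Y\otimes Y'$, which preserves $d$. Convergence now follows from Corollary 3.4.

In (4.1), $c_{Y,V}$ is invertible, and $c_{V,Y}$ is skew invertible because $\mathcal T$ is rigid. Hence $\mathcal A_1(U'\otimes Y)=(\mathcal A_1U')\otimes Y$ for any subspace $U'\subset U$. This gives the second assertion. ∎

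Fix a nonzero finitely generated equivariant module $W$. For a finitely generated subquotient $U$ of some $W\otimes X$, define the *rank relative to $W$* by
$$\mathrm{rk}\,U=\lim_{t\nearrow1}h_U(t)/h_W(t),$$
along a fixed ultrafilter. A change of $U^0$ multiplies $h_U(t)$ by a factor between $t^k$ and $t^{-k}$ for some $k$, so it does not affect the rank.

The rank is additive on direct sums, and
$$\mathrm{rk}\,W=1,\qquad\mathrm{rk}(U\otimes Y)=d(Y)\,\mathrm{rk}\,U,\qquad\mathrm{rk}\,U'+\mathrm{rk}(U/U')\le\mathrm{rk}\,U\tag{4.2}$$
for finitely generated $U'\subset U$. To see the inequality, choose $U^0$ so that it contains generators of $U'$. In particular, all ranks are finite.

**Lemma 4.3.** *Let $W$ be simple. Then $\mathrm{End}(W)=\mathbb C$, and for $U$ as above*
$$\dim\mathrm{Hom}(U,W\otimes Y)\le d(Y)\,\mathrm{rk}\,U.$$
*Consequently $\mathrm{End}(W\otimes Y)$ is finite dimensional, and every nonzero direct summand of $W\otimes Y$ has positive rank.*

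**Proof.** The division algebra $\mathrm{End}(W)$ has at most countable dimension, so it equals $\mathbb C$. Therefore $r$ linearly independent morphisms $U\otimes Y^*\to W$ give a surjection onto $W^{\oplus r}$. By (4.2), $r\le d(Y)\,\mathrm{rk}\,U$. ∎

In particular, $L_U$ satisfies a nonzero polynomial equation for every subquotient $U$ of $W\otimes Y$. We may thus speak of its eigenvalues and generalized eigenspaces.

### 4.3. Eigenvalues

Fix a countable algebraically closed field $\Bbbk\subset\mathbb C$ containing the entries of $R$, $D$ and $c_{G,G}$. The eigenvalues of all braiding endomorphisms of tensor products of $V$ and $V^*$ then lie in $\Bbbk$.

Let $v:\mathbb C^\times\to\mathbb R$ be a group homomorphism vanishing on $\Bbbk^\times$. Call a module $U$ *neutral* if $L_U$ is annihilated by a nonzero polynomial all of whose roots $\nu$ satisfy $\nu\ne0$ and $v(\nu)=0$.

**Proposition 4.4.** *If a simple equivariant module $W$ is neutral, then so is $W\otimes(V^{\otimes n})^*$ for every $n$.*

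**Proof.** All ranks are taken relative to $W$. By (4.1), $L$ is invertible for every module $W\otimes X$.

*Step 1: determinants.* Let $U$ be a direct summand of some $W\otimes X$. For an automorphism $g$ of $U$ with generalized eigenspaces $U_\nu$, put
$$\mathrm{Det}_U\,g=\sum_\nu v(\nu)\,\mathrm{rk}\,U_\nu.$$
The algebra $\mathrm{End}(U)$ is finite dimensional. So $U=\bigoplus_aU_a^{\oplus n_a}$ with distinct indecomposables $U_a$, and the semisimple quotient of $\mathrm{End}(U)$ is $\prod_a\mathrm{Mat}_{n_a}(\mathbb C)$. If $g_a$ are the images of $g$ in its factors, then $\mathrm{Det}_U\,g=\sum_a\mathrm{rk}(U_a)\,v(\det g_a)$. Thus $\mathrm{Det}_U$ is a group homomorphism.

Let $U$ be the generalized eigenspace of $J^{(m)}$, with eigenvalue $\theta$, in $(W\otimes X)\otimes V^{\otimes m}$. It is stable under all $J_i$ and $R_i$. Since $J_{i+1}=R_iJ_iR_i$ and $\mathrm{Det}_UR_i=0$, we get
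$$\mathrm{Det}_UJ_1=\dots=\mathrm{Det}_UJ_m=\tfrac1m\,v(\theta)\,\mathrm{rk}\,U.\tag{4.3}$$
For $X=\mathbf1$ this shows that $v$ vanishes on the spectrum of $J^{(m)}$ in $W\otimes V^{\otimes m}$.

*Step 2: a uniform bound.* Put $Y=(V^{\otimes n})^*$. We show that $|v|$ is bounded on the spectrum of $J^{(m)}$ in $(W\otimes Y)\otimes V^{\otimes m}$, uniformly in $m$.

Consider the functors $-\otimes X$, $X\in\mathcal T$, on the category of equivariant modules with invertible $L$. With natural transformations as morphisms, they form a rigid monoidal category, in which
$$(f\otimes1_T)_U=f_U\otimes1_T,\qquad(1_T\otimes f)_U=f_{U\otimes T}.$$
By (4.1), $L$ is an automorphism of $X=V$ with the property
$$1_T\otimes f=c_{X,T}(f\otimes1_T)\,c_{T,X}\quad\text{for all }T\in\mathcal T.\tag{4.4}$$
By the hexagon identities, (4.4) is preserved under tensor products. It is also preserved by $f\mapsto(f^*)^{-1}$: dualize (4.4), use $(c_{X,T})^*=c_{X^*,T^*}$, and invert. Hence both
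$$f=L^{\otimes m}=J^{(m)}\ \text{ on } X=V^{\otimes m}\qquad\text{and}\qquad g=\big((L^{\otimes n})^*\big)^{-1}\ \text{ on }Y$$
satisfy (4.4).

It follows that
$$c_{Y,X}(g\otimes f)=c_{Y,X}(g\otimes1)\,c_{X,Y}(f\otimes1)\,c_{Y,X}=(f\otimes g)\,c_{Y,X},$$
and the same holds with the roles of $f$ and $g$ exchanged. So $g\otimes f$ commutes with $q=c_{X,Y}c_{Y,X}$, as well as with $g\otimes1$ and $1\otimes f$.

Let $U\subset W\otimes Y\otimes X$ be a generalized eigenspace of $g\otimes f$, with eigenvalue $\theta$. The operator $(1\otimes f)q^{-1}$ is conjugate to $f_W\otimes1_Y$, so $v$ vanishes on its spectrum by Step 1. It also vanishes on the spectrum of $q$. Thus $\mathrm{Det}_U(1\otimes f)=0$, and
$$v(\theta)\,\mathrm{rk}\,U=\mathrm{Det}_U(g\otimes1).$$
Let $C$ be the maximum of $|v|$ on the spectrum of $g_W$; it does not depend on $m$. Then $|v(\theta)|\le C$. Hence $|v|\le2C$ on the spectrum of $1\otimes f=(g\otimes1)^{-1}(g\otimes f)$, as required.

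*Step 3: second moments.* Decompose $(W\otimes Y)\otimes V^{\otimes m}$ into joint generalized eigenspaces of $J_1,\dots,J_m$. Give each joint eigenvalue $(\nu_1,\dots,\nu_m)$ a probability proportional to the rank of its eigenspace. By (4.2), these distributions are compatible as $m$ varies. Put $x_i=v(\nu_i)$ and $S_m=x_1+\dots+x_m$.

Step 2 says that $|S_m|\le2C$, and (4.3) says that $\mathbb E[x_m\mid S_m]=S_m/m$. The argument for (4.3), applied to the generalized eigenspaces of $J_iJ_{i+1}$, gives $\mathbb E[x_i-x_{i+1}\mid x_i+x_{i+1}]=0$. Hence $\mathbb E\,x_i^2=\mathbb E\,x_{i+1}^2$.

Put $y_m=\mathbb E\,S_m^2$, with $y_0=0$. Expanding $y_{m-1}=\mathbb E(S_m-x_m)^2$, we find
$$\mathbb E\,x_1^2=y_{m-1}-y_m+2y_m/m.$$
Summing over $m\le k$ gives $k\,\mathbb E\,x_1^2\le8C^2(1+\log k)$ for all $k$. So $\mathbb E\,x_1^2=0$. By Lemma 4.3, every eigenvalue of $L_{W\otimes Y}$ has positive probability. Therefore $v$ vanishes on all of them. ∎

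## 5. Cayley–Hamilton theorem

We first obtain a characteristic identity in each irreducible representation. We then show that, for a suitable central character, the eigenvalues are algebraic over the characteristic subalgebra. From this we deduce an identity in the algebra itself.

### 5.1. Irreducible representations

**Theorem 5.1.** *Let $R$ be a strict skew invertible R-matrix on $\mathbb C^N$, and let $E$ be an irreducible module, of any dimension, over the RE-algebra $\mathcal M(R,R)$. Then $L_E$ is annihilated by a monic complex polynomial of degree at most $\delta^2\le N^2$.*

**Proof.** For any module $U$, consider the module maps
$$f_i^U=(L_U^i\otimes1)(1\otimes\mathrm{coev}):\ U\to U\otimes V\otimes V^*.$$
Suppose that $I,L_E,\dots,L_E^{r-1}$ are linearly independent. As in Lemma 4.3, $\mathrm{End}(E)=\mathbb C$. So the map
$$f^E=(f_0^E,\dots,f_{r-1}^E):\ E^{\oplus r}\to E\otimes V\otimes V^*$$
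is injective.

We pass to an equivariant module. For $X\in\mathcal T$ let $\zeta_X:H\otimes X\to X\otimes H$ be given by $h\otimes x\mapsto x_{(0)}\otimes hx_{(1)}$. It is bijective, because the antipode of $H$ is bijective. It is a comodule map if the target carries the coaction on $H$ only. It is natural in $X$, and $\zeta_{X\otimes Y}=(1\otimes\zeta_Y)(\zeta_X\otimes1)$.

It follows that the comodule $\hat E=E\otimes H$, with $L_{\hat E}=\zeta_V^{-1}(L_E\otimes1_H)\zeta_V$, is an equivariant module. Moreover, $\zeta$ identifies $f^{\hat E}$ with $f^E\otimes1_H$. Thus $f^W$ is injective for any nonzero finitely generated equivariant submodule $W\subset\hat E$. Taking ranks relative to $W$ gives $r\le d(V\otimes V^*)=\delta^2$. ∎

**Remark 5.2.** The degree can exceed $N$. Let $V$ have a basis $e_s$ indexed by the $N=55$ transpositions of $S_{11}$, and let $R(e_s\otimes e_t)=e_{sts}\otimes e_s$. This is the braiding of a Yetter–Drinfeld module, so it is strict skew invertible. Let $E$ have a basis $u_h$ indexed by the $11$-cycles. The double braiding
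$$L(u_h\otimes e_s)=u_{s'hs'}\otimes e_{s'},\qquad s'=hsh^{-1},$$
satisfies (2.4). Its entries generate the conjugation action of $S_{11}$ and the projections onto the vectors $u_h$. So $E$ is irreducible.

The operator $L$ conjugates the pair $(h,s)$ by $hs$. Since $h$ and $s$ generate $S_{11}$, the cycles of this permutation have as lengths the orders of the elements $hs$, namely $10,18,24,28,30$. The minimal polynomial of $L$ therefore has degree $84$.

### 5.2. A generic central character

Let $\mathcal A_\Bbbk$ be the RE-algebra over the field $\Bbbk$ of §4.3, so that $\mathcal A=\mathbb C\otimes_\Bbbk\mathcal A_\Bbbk$. Let $\mathcal Z_\Bbbk$ be its characteristic subalgebra.

Choose a minimal prime ideal $\mathfrak p$ of $\mathcal Z_\Bbbk$ contained in the kernel of the homomorphism $\tau$ of Corollary 2.2. The ring $\mathcal Z_\Bbbk$ is countable, so there is a $\Bbbk$-algebra homomorphism $\chi:\mathcal Z_\Bbbk\to\mathbb C$ with kernel $\mathfrak p$. Denote by $\mathbb K$ the field generated by its image, and by $\overline{\mathbb K}$ the algebraic closure of $\mathbb K$ in $\mathbb C$.

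**Proposition 5.3.** *Let $W$ be a simple equivariant module on which $\mathcal Z_\Bbbk$ acts by $\chi$. Then all eigenvalues of $L_W$ are nonzero and lie in $\overline{\mathbb K}$.*

**Proof.** By Lemmas 4.1 and 4.3, the R-trace over $V^{\otimes n}$ is a linear functional $\mathrm{tr}$ on $\mathrm{End}(W\otimes V^{\otimes n})$. Consider the bilinear form
$$B(\alpha,\alpha')=\mathrm{tr}\big(\rho(\alpha)\rho(\alpha')J^{(n)}\big)$$
on $\mathbb C\mathcal B_n$. For braids $\alpha,\alpha'$ it equals $\chi(ch(\Delta_n^2\alpha\alpha'))$. If a minor of the matrix $(ch(\Delta_n^2\alpha\alpha'))$ is not killed by $\tau$, it is not killed by $\chi$. So the rank of $B$ is at least $r_n$.

Suppose the proposition is false. We shall find finitely generated submodules $W_n\subset W\otimes V^{\otimes n}$, with $W_0=W$, such that:

1. $\mathrm{rk}\,W_{n+1}\le(\delta-\delta^{-1})\,\mathrm{rk}\,W_n$, the ranks being relative to $W$;
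2. $B(\,\cdot\,,\alpha')$ depends only on the restriction of $\rho(\alpha')$ to $W_n$.

Lemma 4.3 then gives
$$r_n\le\dim\mathrm{Hom}(W_n,W\otimes V^{\otimes n})\le(\delta^2-1)^n,$$
which contradicts Proposition 3.5.

*Case 1: $L_W$ is not invertible.* Let $W_n$ be the image of $J^{(n)}$. Property 2 is clear. The module $W_{n+1}$ is the image of $L_{W_n}$. Put $U=(W_n\otimes V)/W_{n+1}$, and let $U'$ be the kernel of the adjoint map $W_n\to U\otimes V^*$. Then $U'\otimes V\subset\mathrm{im}\,L_{W_n}$.

Put $Y=(V^{\otimes n})^*$. By (4.1), $U'\otimes Y\otimes V\subset\mathrm{im}\,L_{W_n\otimes Y}$. If $U'\ne0$, the evaluation $W_n\otimes Y\to W$ maps $U'\otimes Y$ onto the simple module $W$. This makes $L_W$ surjective, hence invertible, since it satisfies a polynomial equation. So $U'=0$. By (4.2), $\mathrm{rk}\,U\ge\delta^{-1}\mathrm{rk}\,W_n$, and property 1 follows.

*Case 2: $L_W$ is invertible and has an eigenvalue $\nu\notin\overline{\mathbb K}$.* The group $\mathbb C^\times/\overline{\mathbb K}^\times$ is a vector space over $\mathbb Q$. So there is a homomorphism $v:\mathbb C^\times\to\mathbb R$ that vanishes on $\overline{\mathbb K}^\times$ and has $v(\nu)\ne0$. The module $W$ is not neutral for this $v$.

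Let $W_n$ be the sum of the joint generalized eigenspaces of $J_1,\dots,J_n$ for which $v(\nu_1)=\dots=v(\nu_n)=0$. The spectral projection onto $W_n$ has the form $e(J_1,\dots,J_n)$ for a polynomial $e$.

To prove property 2, fix a braid $\alpha$ and define
$$\lambda(f)=\mathrm{tr}\big(J^{(n)}\rho(\alpha)f(J_1,\dots,J_n)\big),\qquad f\in\mathbb C[t_1,\dots,t_n].$$
By Lemma 2.3, $\lambda$ takes values in $\mathbb K$ on monomials. So the largest ideal $\mathfrak a$ contained in $\ker\lambda$ is defined over $\mathbb K$. It contains the annihilator of $(J_1,\dots,J_n)$. Its zeros are therefore finitely many joint eigenvalues, all with coordinates in $\overline{\mathbb K}^\times$.

The polynomial $1-e$ vanishes at these zeros and is idempotent modulo $\mathfrak a$. Hence it lies in $\mathfrak a$, and $\lambda(1)=\lambda(e)$. Thus
$$B(\alpha,\alpha')=\mathrm{tr}\big(\rho(\alpha)\rho(\alpha')\,e(J_1,\dots,J_n)\,J^{(n)}\big),$$
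which gives property 2.

To prove property 1, write $W_n\otimes V=W_{n+1}\oplus U$, where $U$ is the sum of the remaining generalized eigenspaces of $L_{W_n}$. We claim that the adjoint map $U\otimes V^*\to W_n$ is surjective.

If it is not, its cokernel is nonzero and finitely generated, and so has a simple quotient $W'$. Then $U$ maps to zero in $W'\otimes V$, so $W_{n+1}$ maps onto $W'\otimes V$. Hence $W'$ is neutral. Since $W_n$ is a direct summand, $W'$ is a quotient of $W\otimes V^{\otimes n}$. By adjunction, $W$ embeds in $W'\otimes(V^{\otimes n})^*$. Proposition 4.4 now shows that $W$ is neutral, a contradiction.

This proves the claim. Therefore $\mathrm{rk}\,U\ge\delta^{-1}\mathrm{rk}\,W_n$, which is property 1. ∎

### 5.3. Characteristic identity

**Theorem 5.4.** *Let $\{R,F\}$ be any compatible pair of strict skew invertible R-matrices. Then the matrix $M$ of generators of $\mathcal M(R,F)$ satisfies a homogeneous identity*
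$$\sum_{i=0}^sM^{\overline i}\,\epsilon_i=0,\qquad\epsilon_i\in\mathcal C(R,F),\tag{5.1}$$
*in which $s\ge1$ and the product $\epsilon_0\epsilon_s$ is not nilpotent.*

**Proof.** By Corollary 2.2 a) and (2.2), we may assume that $F=R$. Consider the commutative subring $\Lambda=\mathcal Z_\Bbbk[L]$ of $\mathcal E=\mathrm{Mat}_N(\mathcal A_\Bbbk)$. Write $\Lambda=\mathcal Z_\Bbbk[t]/\mathfrak i$. The ideal of identities $\mathfrak i$ is homogeneous, with $\deg t=1$. Let $\mathfrak j\subset\mathbb K[t]$ be the ideal generated by $\chi(\mathfrak i)$.

We claim that some polynomial in $\mathfrak i$ has its constant term outside $\mathfrak p$. Suppose not. If $\mathfrak j\ne0$, put $\nu=0$. If $\mathfrak j=0$, choose any $\nu\in\mathbb C\setminus\overline{\mathbb K}$. In both cases $\chi$ extends to a homomorphism $\Lambda\to\mathbb C$ with $L\mapsto\nu$. Its kernel $\mathfrak q$ lies over the minimal prime $\mathfrak p$, and corresponds to a minimal prime of the fibre $\mathbb K[t]/\mathfrak j$. So $\mathfrak q$ is a minimal prime of $\Lambda$. We shall realize $\nu$ as an eigenvalue, in contradiction with Proposition 5.3.

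*Step 1: $\mathbb C\otimes_\Lambda\mathcal E\ne0$.* Otherwise $x\in\mathfrak q'\mathcal E$ for some $x\in\Lambda\setminus\mathfrak q$ and some finitely generated ideal $\mathfrak q'\subset\mathfrak q$. As $\Lambda$ is commutative, $x^k\in\mathfrak q'^k\mathcal E$ for all $k$. As $\mathfrak q$ is minimal, $y\,\mathfrak q'^k=0$ for some $k$ and some $y\notin\mathfrak q$. Then $yx^k=0$, which is impossible.

Let $\mathcal A_\chi$ be the quotient of $\mathcal A$ by the elements $z-\chi(z)$, $z\in\mathcal Z_\Bbbk$. By Lemma 4.1 it is an equivariant module. Step 1 says that $L-\nu$ has no right inverse in $\mathrm{Mat}_N(\mathcal A_\chi)$. So $L-\nu$ is not surjective on $\mathcal A_\chi\otimes V$.

*Step 2: passage to a simple module.* The cokernel of $L-\nu$ on $\mathcal A_\chi\otimes V$ is finitely generated, so it has a simple quotient $W'$. Let $U$ be the image of the adjoint map $\mathcal A_\chi\to W'\otimes V^*$. The surjection $\mathcal A_\chi\otimes V\to W'$ factors through $U\otimes V$, so $L_U-\nu$ is not surjective. By Lemma 4.3, $L_U$ satisfies a polynomial equation. Hence its generalized eigenspace $U_\nu\subset U\otimes V$ is nonzero.

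Let $U'\subset U$ be the smallest submodule with $U_\nu\subset U'\otimes V$. It is the image of $U_\nu\otimes V^*$, and $U_\nu$ is a direct summand of $U\otimes V$. So $U'$ is finitely generated and has a maximal proper submodule $U''$. Put $W=U'/U''$.

By the choice of $U'$, the space $U_\nu$ has nonzero image in $W\otimes V$. Thus $\nu$ is an eigenvalue of $L_W$, while $\mathcal Z_\Bbbk$ acts on $W$ by $\chi$. This contradicts Proposition 5.3 and proves the claim.

*Step 3: the leading coefficient.* Take a homogeneous identity $\sum_iL^iz_i=0$ with $z_0\notin\mathfrak p$. Let $m$ be the largest index with $z_m\notin\mathfrak p$. The minimal prime $\mathfrak p$ is homogeneous, and there is a homogeneous $z\notin\mathfrak p$ such that $zz_i$ is nilpotent for all $i>m$. Then $z\sum_{i\le m}L^iz_i$ is a nilpotent element of $\Lambda$.

A suitable power of it gives an identity (5.1) with $\epsilon_0,\epsilon_s\notin\mathfrak p$. Their product is not in $\mathfrak p$, so it is not nilpotent. Finally, $s\ge1$ because $\epsilon_0\ne0$. ∎

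The theorem also yields Cramer's rule for every QM-algebra.

**Corollary 5.5.** *There are a matrix $M'$ with entries in $\mathcal M(R,F)$ and a non-nilpotent element $\epsilon_0\in\mathcal C(R,F)$ such that $M\cdot M'=I\epsilon_0$.*

**Proof.** By (2.3) and (5.1), one can take $M'=-\sum_{i\ge1}\phi(M^{\overline{i-1}})\,\epsilon_i$. ∎

**Remark 5.6.** One cannot require $\epsilon_s=1$. Let $R$ be the graded flip on $\mathbb C^{1|1}$. For every $a\in\mathbb C$, the matrix $L=aI$ solves (2.4), and all elements $ch(\alpha)$ vanish on it. A monic identity would then give one monic polynomial having every $a$ as a root. The same example shows that Proposition 5.3 fails for some central characters, which is why $\chi$ was chosen by means of $\tau$.

## 6. Relations for the power sums

For the classical types, the Newton relations and the Cayley–Hamilton identity express the power sums $p_n=\mathrm{Tr}_RM^{\overline n}$ through finitely many eigenvalues [OP1, §6]. In this last section we give the counterpart for an arbitrary R-matrix.

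**Theorem 6.1.** *In any QM-algebra $\mathcal M(R,F)$, every minor of order greater than $\delta^2$ of the Hankel matrix $(p_{i+j})_{i,j\ge0}$ is nilpotent. Consequently, under any homomorphism from $\mathcal C(R,F)$ to a field, the power sums satisfy a linear recursion of order at most $\delta^2\le N^2$.*

**Proof.** By Corollary 2.2 a), we may assume that $F=R$. The $p_n$ are then central, so they act by scalars in each irreducible $\mathcal A$-module. Multiply the identity of Theorem 5.1 by $L^n$ and take the R-trace. This shows that these scalars satisfy a linear recursion of order at most $\delta^2$.

A minor $z$ of larger order therefore acts by zero in every irreducible module. So $z$ lies in the Jacobson radical, and $1-z$ is invertible in $\mathcal A$. Since $z$ is homogeneous of positive degree, the inverse must be the series $\sum_kz^k$, and this series must terminate. Hence $z$ is nilpotent.

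Under a homomorphism to a field, the Hankel matrix thus has rank at most $\delta^2$. The last assertion follows from Kronecker's theorem on Hankel matrices of finite rank. ∎
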